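\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Slow decay of persistence and the range of blocking in the two-dimensional Blume--Capel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove results on the local persistence $P(t)$ of the Blume--Capel model on the infinite square lattice at zero temperature, as a function of $\alpha=D/J$. For $\alpha<0$, and also for the Ising model, we show that $P(t)\ge\exp[-C(\ln t)^7]$, which excludes every stretched exponential decay. We also decide whether blocking occurs for every real $\alpha\neq2$: it occurs exactly when $\alpha>0$ and $\alpha\ne1$. At $\alpha=2$ blocking follows from a standard conjecture on the Ising model.
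\end{abstract}

\maketitle

After a quench, the memory that a spin system keeps of its initial state can be measured by the \emph{persistence} $P(t)$, the probability that a given spin has not changed by time $t$. The system shows \emph{blocking} if $P(\infty)>0$. Otherwise one expects
\begin{equation}
P(t)\sim t^{-\theta}. \label{power}
\end{equation}
The exponent is known exactly for Ising and Potts chains \cite{DHP}. On the square lattice, (\ref{power}) rests on approximations and simulations \cite{DBG}, with the precise estimate $\theta=0.199(2)$ for the Ising model \cite{BCP}. Da Silva and Dahmen \cite{SD} simulated the Blume--Capel model for $1000$ steps on a $160\times160$ lattice. They reported power laws for $\alpha\le0$ and at the isolated point $\alpha=1$, and blocking elsewhere.

This letter proves their classification on the infinite lattice at every $\alpha\ne2$, and bounds the rate of decay for $\alpha<0$. We first recall what has been proved for the Ising model on $\ZZ^2$.

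Nanda, Newman and Stein \cite{NNS} showed that every spin flips infinitely often, so that $P(t)\to0$. Camia, De Santis and Newman \cite{CDN} used positive association to show that a fixed box is all plus with probability at least $1/4-o(1)$ at late times. Neither result gives a rate, and we know of no earlier lower bound on $P(t)$ that is better than exponential. For other lattices and for random couplings, Newman and Stein \cite{NS} derived blocking from finite patterns that are stable in all surroundings. The Blume--Capel model has no such patterns when $0<\alpha<2$.

The Hamiltonian is
\begin{equation}
H=-J\sum_{\langle xy\rangle}\sigma_x\sigma_y+D\sum_x\sigma_x^2,\qquad \sigma_x\in\{-1,0,1\},\quad x\in\ZZ^2,
\end{equation}
with $J>0$ and $\alpha=D/J$. The initial spins are independent and uniform, and each site has a Poisson clock of rate one. Let $S_x$ be the sum of the four spins adjacent to $x$. When the clock at $x$ rings, $\sigma_x$ is drawn uniformly from the minimizers of $v\mapsto\alpha v^2-vS_x$. This is equivalent to the six rules of Ref.~\cite{SD}. We write $o$ for the origin, $|x|$ for the maximum norm, and $\Lambda_n=\{x:|x|\le n\}$. Paths and clusters use nearest neighbors. Three standard tools will be needed.

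\begin{enumerate}
\item \emph{Monotonicity.} If $S<S'$, no minimizer for $S$ exceeds a minimizer for $S'$. Ordered configurations can therefore be coupled so as to stay ordered.

\item \emph{Association.} Increasing events of the trajectory are positively correlated. This is Harris's theorem \cite{Harris} for monotone chains that start from a product measure and jump only between comparable states. It passes from finite boxes and finitely many times to the events used here by taking limits.

\item \emph{Crossings} (Ref.~\cite{KST}, Theorem 1). There is an increasing homeomorphism $f$ of $[0,1]$ with the following property. In any associated bond percolation invariant under the symmetries of $\ZZ^2$, if a $2r\times8r$ rectangle is crossed the short way with probability $u$, it is crossed the long way with probability at least $f(u)$.
\end{enumerate}

The results are collected in Table~\ref{tab}. We begin with negative $\alpha$.

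\begin{table}[h]
\centering
\begin{tabular}{ll}
\hline\hline
$\alpha<0$ & $P(t)\to0$ and $P(t)\ge\exp[-C(\ln t)^7]$\\
$\alpha=0$ or $\alpha=1$ & $P(t)\to0$\\
$0<\alpha<2$, $\alpha\ne1$\qquad\qquad & $P(\infty)>0$\\
$\alpha=2$ & $P(\infty)>0$, conditionally\\
$2<\alpha\le4$ & $0<P(\infty)<1/3$\\
$\alpha>4$ & $P(\infty)=1/3$\\
\hline\hline
\end{tabular}
\caption{Persistence on the infinite square lattice.}
\label{tab}
\end{table}

\begin{theorem}\label{decay}
For $\alpha<0$ there is a constant $C$ such that $P(t)\ge\exp[-C(\ln t)^7]$ for all $t\ge2$. The same bound holds for the zero-temperature Ising model started from independent fair spins.
\end{theorem}

For $\alpha<0$ an update never produces a zero, and on spins $\pm1$ the rule is the Ising rule. We shall condition on the minus clusters near the origin being small for a fixed fraction of the time. Small clusters need not disappear, because they can merge. We show instead that they dissipate a local free energy fast enough to clear a large box of domain walls.

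Two lemmas about configurations of spins $\pm1$ come first. A \emph{wall} is a bond joining opposite spins, identified with its midpoint or with its dual edge. Let $W$ be the number of walls and $k_x$ the number of walls at $x$. The flip rate $c_x$ is $0$, $1/2$ or $1$ according as $k_x\le1$, $k_x=2$ or $k_x\ge3$. Let $n_1,n_2,n_3$ count the sites with $k_x=1$, $k_x=2$ and $k_x\ge3$. Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\Delta_xg=g(\sigma^x)-g(\sigma)$. For a smooth function $\psi$ on $\mathbb R^2$ put
\[
X_\psi=\sum_{\text{walls }e}\psi(e),
\]
and let $\psi_j(x)$ be the largest norm of its $j$th derivative within distance $2$ of $x$. Positive constants $c,C$ may change from line to line.

\begin{lemma}\label{corner}
If $W<\infty$ or $\psi$ has compact support, then
\begin{equation}
\Big|\sum_{k_x=2}\Delta_xX_\psi\Big|\le C\sum_{k_x\ge1}\psi_2(x)+C\sum_{k_x\ge3}\psi_1(x). \label{transport}
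\end{equation}
If all minus spins lie in $\Lambda_{4h}$, $h\ge1$, and $\psi(y)=y\cdot y$, then
\begin{equation}
\sum_{k_x=2}\Delta_xX_\psi\le-n_1+Ch\,n_3. \label{virial}
\end{equation}
\end{lemma}

\emph{Proof.} A \emph{corner} is a site $x$ together with perpendicular unit vectors $u,u'$ such that $x+u$ and $x+u'$ both disagree with $x$. Give it the vector $m=u+u'$ and the dual vertex $v=x+m/2$. At a dual vertex $v$, the sum of the vectors $m$ of its corners equals $\sum(v-v')$ over the walls $vv'$ ending there. This is checked directly for a turn, and both sums vanish in the other cases. Hence
\begin{equation}
\sum_{\rm corners}m\cdot\nabla\psi(v)=\sum_{\text{walls }vv'}(v-v')\cdot[\nabla\psi(v)-\nabla\psi(v')]. \label{parts}
\end{equation}
A site with $k_x=2$ has either one corner or two opposite walls; in the second case put $m=0$. Taylor's formula gives $\Delta_xX_\psi=-m\cdot\nabla\psi(x)+O(\psi_2(x))$. All other corners belong to sites with $k_x\ge3$, so (\ref{parts}) implies (\ref{transport}).

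For $\psi(y)=y\cdot y$ we have exactly $\Delta_xX_\psi=-2m\cdot x$ when $k_x=2$. At a corner $m\cdot x=m\cdot v-1$, and (\ref{parts}) reads $\sum m\cdot v=W$. The sum in (\ref{virial}) is therefore at most $-2W+2n_2+Chn_3$, and $2W\ge n_1+2n_2$. \eop

For a probability $\mu$ on $\{\pm1\}^{\Lambda_n}$ and $x\in\Lambda_{n-1}$, define
\[
I_x=\sum_{\sigma:\,k_x=2}\Big(\sqrt{\mu(\sigma^x)}-\sqrt{\mu(\sigma)}\Big)^2,\qquad d_x=\mu(k_x\ge3).
\]
Suppose that $E\subset\{k_x=2\}$ is invariant under the flip at $x$, and that $g(\sigma^x)=-g(\sigma)$ on $E$. Pairing $\sigma$ with $\sigma^x$ and using Cauchy--Schwarz gives
\begin{equation}
|\mu(g\,1_E)|\le\max_E|g|\,\sqrt{\mu(E)I_x}. \label{flux}
\end{equation}
For a square $B$, let $Y=Y_B(\sigma)$ be the configuration equal to $-1$ on the minus clusters of $\sigma$ contained in $B$, and to $+1$ on the rest of $\ZZ^2$.

\begin{lemma}\label{static}
If $B=z+\Lambda_{4h}\subset\Lambda_{n-1}$ with $h\ge1$, then for every $\mu$,
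\[
\mu\big(W(Y_B)\big)\le Ch^2\sum_{x\in B}(I_x+d_x).
\]
\end{lemma}

\emph{Proof.} Every wall of $Y$ is a wall of $\sigma$, and $k_x(Y)\ge2$ forces $x\in B$. Let $E_x=\{k_x(Y)=k_x(\sigma)=2\}$. On $E_x$, flipping $x$ either removes a site from a minus cluster in $B$, or adds a site of $B$ whose minus neighbors all lie in such clusters. Thus $Y(\sigma^x)=Y(\sigma)^x$, and $E_x$ is invariant under the flip. If $k_x(Y)=2$ and $E_x$ fails, then $k_x(\sigma)\ge3$.

In the rest of this proof $W$ and the $n_i$ refer to $Y$. Put $I=\sum_BI_x$ and $d=\sum_Bd_x$, so that $\mu(n_3)\le d$. Apply (\ref{virial}) to $Y$, centered at $z$. Here $|\Delta_xX_\psi|\le Ch$ when $k_x(Y)=2$, and $\sum_x\mu(E_x)\le\mu(n_2)\le\mu(W)$. So (\ref{flux}) yields
\[
\mu(n_1)\le Ch\,d+Ch\sqrt{\mu(W)I}.
\]
On $E_x$ the flip changes the parity of $k_y(Y)$, where $y=x+(1,0)$. Hence $\mu(E_x)\le3\mu(k_y(Y)\text{ odd})+2I_x$, and summing gives $\mu(n_2)\le3\mu(n_1)+4d+2I$. Since $W\le n_1+n_2+2n_3$, we obtain $\mu(W)\le Ch(I+d)+Ch\sqrt{\mu(W)I}$, which proves the lemma. \eop

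\emph{Proof of Theorem \ref{decay}.} We show that for all large $t$,
\begin{equation}
\PP\big(\sigma_o(s)=1\text{ for all }s\in[2t,4t]\big)\ge\exp[-C(\ln t)^6]. \label{dyadic}
\end{equation}
These events are increasing. By association the bounds can be multiplied over dyadic intervals, together with a constant for an initial interval, and this gives the theorem. The argument applies unchanged to the Ising model.

\emph{Step 1: the conditioning.} Say that $z$ is \emph{shielded} if no minus path joins $z+\Lambda_{2r}$ to the complement of $B_z=z+\Lambda_{4r}$. At a fixed time, declare a bond open when both its spins are $-1$. A horizontal minus crossing and a vertical plus crossing of a square are disjoint and equally likely. Long crossings of rectangles therefore have probability at most $1/2$, and short crossings of $2r\times8r$ rectangles at most $f^{-1}(1/2)<1$. If four such rectangles around $z$ have no short crossing, then $z$ is shielded. By association this has probability at least $2p:=[1-f^{-1}(1/2)]^4$, for all times and all $r$. Consequently, with probability at least $p$, the site $z$ is shielded for at least a fraction $p$ of any given time interval. This event is increasing.

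A small constant $\delta$ and large integers $A,A'$ will be fixed in that order. Set
\begin{gather*}
\beta=2\lceil5\ln t\rceil,\qquad j_*=A'\beta^2,\qquad r=\big\lfloor\sqrt{t/(\delta j_*)}\big\rfloor,\qquad\tau=\delta r^2,\\
L=A\beta r,\qquad R=\beta L,\qquad N=2R.
\end{gather*}
Then $L$ is of order $\sqrt t$ and $e^{-\beta}\le t^{-10}$. The \emph{windows} $V_j=[t+j\tau,t+(j+1)\tau]$, $0\le j<j_*$, lie in $[t,2t]$. The \emph{grid} $r\ZZ^2\cap\Lambda_{N-5r}$ has $\nu=O(\beta^4)$ points.

Let $G_0$ be the event that $\Lambda_{N+1}$ contains no zero at time $t$, and hence none later. Let $G$ be the event that $G_0$ holds and every grid point is shielded for a time at least $p\tau$ in every window. By association,
\[
\PP(G)\ge p^{\nu j_*}-|\Lambda_{N+1}|e^{-t}\ge e^{-K},\qquad K:=1+\nu j_*\ln(1/p)=O(\beta^6).
\]
We work under $\QQ=(1-t^{-5})\PP(\cdot\,|G)+t^{-5}\PP(\cdot\,|G_0)$, whose density is at most $e^K1_{G_0}$. For bounded functions $g_x(s,\sigma)$, $x\in\Lambda_N$, and $[s_1,s_2]\subset[t,2t]$, put
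\[
M=\sum_{\text{flips }(x,s)}g_x(s,\sigma(s-))-\int_{s_1}^{s_2}\sum_xc_x(e^{g_x}-1)\,ds,
\]
where the first sum runs over flips in $\Lambda_N\times(s_1,s_2]$. The exponential martingale gives $\mathbb E(e^M1_{G_0})\le1$. By Jensen's inequality, for any two such quantities,
\begin{equation}
\EQ M\le K,\qquad\EQ\max(M,M')\le K+\ln2. \label{tilt}
\end{equation}

\emph{Step 2: a local free energy.} For $s\in[t,2t]$ and $n\le N$, let $\mu_n(s,\cdot)$ be the law under $\QQ$ of the spins in $\Lambda_n$. The second term of $\QQ$ keeps it bounded away from zero. It is Lipschitz in $s$ because $\QQ$ has bounded density. Let $I_x^n$ be the quantity $I_x$ for $\mu_n$, and put $d_x=\QQ(k_x\ge3)$ and $\pi_x=\QQ(k_x\ge1)$, all at time $s$.

Let $q_n=\min(1,e^{-(n-R)/L})$. Define weights of total mass one by $w_n=q_n-q_{n+1}$ for $0\le n<N$ and $w_N=q_N=e^{-\beta}$. Put $\phi_x=q_{|x|+1}$. For $|x|<N$ we have $\phi_x=\sum_{n>|x|}w_n$ and $w_{|x|}\le2\phi_x/L$. With $W_n$ the number of walls inside $\Lambda_n$, define
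\begin{gather*}
U(s,\sigma)=\sum_nw_n[\ln\mu_n(s,\sigma)+\beta W_n(\sigma)],\qquad F(s)=\EQ U(s,\sigma(s)),\\
\bar I_x=\sum_{n>|x|}w_nI_x^n,\qquad\cD(s)=\sum_{|x|<N}(\bar I_x+\phi_xd_x),\qquad\cE(s)=\sum_{|x|\le N}\phi_x\pi_x.
\end{gather*}
Walls determine spins up to a global sign, so $\sum_\sigma e^{-\beta W_n}\le2(1+e^{-\beta})^{2|\Lambda_n|}\le3$. The Gibbs variational inequality and $\ln\mu_n\le0$ then give
\begin{equation}
-2\le F(s)\le C\beta\,\cE(s). \label{Fbounds}
\end{equation}
We claim that, with an absolute constant $C_0$,
\begin{equation}
F(s_2)-F(s_1)\le5K+\int_{s_1}^{s_2}\Big(-\frac14\cD+C_0\frac{\beta^2}{L^2}\,\cE\Big)ds. \label{free}
\end{equation}
Since each $\mu_n$ has mass one, $\EQ\partial_sU=0$ for almost every $s$. Thus $F(s_2)-F(s_1)$ is the expected sum of the jumps of $U$. Taking $g_x=\Delta_xU/4$ in (\ref{tilt}), we get
\begin{equation}
F(s_2)-F(s_1)\le4K+4\int_{s_1}^{s_2}\sum_x\EQ[c_x(e^{g_x}-1)]\,ds. \label{jumps}
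\end{equation}
Fix $x$ and write $u_n=\Delta_x(\ln\mu_n+\beta W_n)$, $u=u_{|x|}$ and $w=w_{|x|}$. By convexity,
\begin{equation}
2(e^{g_x}-1)\le\sum_{n>|x|}w_n(e^{u_n/2}-1)+(e^{wu/2}-1). \label{split}
\end{equation}
For $n>|x|$, we have $\Delta_xW_n=0$ if $k_x=2$ and $\Delta_xW_n\le-2$ if $k_x\ge3$. Therefore
\[
\EQ[c_x(e^{u_n/2}-1)]\le-\tfrac14I_x^n-d_x+e^{-\beta}.
\]

For the last term of (\ref{split}), let $\bar u$ be $u$ truncated to $[-10\beta,10\beta]$. Then $e^{wu/2}\le e^{w\bar u/2}+e^{u-5\beta}$ and $\EQ e^u\le e^{4\beta}$. Also $e^{w\bar u/2}-1\le w\bar u/2+Cw^2\beta^2$, because $w\beta$ is small. If $|x|=N$, the whole term contributes at most $C\beta e^{-\beta}$. If $|x|<N$, note that $\bar u$ changes sign under the flip at $x$. Apply (\ref{flux}) to each $\mu_n$ with $n>|x|$, and average with weights $w_n/\phi_x$. This gives
\begin{align*}
\EQ[c_x(e^{wu/2}-1)]&\le e^{-\beta}+Cw\beta\Big(\sqrt{\pi_x\bar I_x/\phi_x}+d_x\Big)+Cw^2\beta^2\pi_x\\
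&\le e^{-\beta}+\tfrac18\bar I_x+\tfrac12\phi_xd_x+C\beta^2L^{-2}\phi_x\pi_x .
\end{align*}
Insert these bounds in (\ref{jumps}). The terms containing $e^{-\beta}$ total $O(tN^2\beta e^{-\beta})=o(1)$, and (\ref{free}) follows.

\emph{Step 3: shielding forces dissipation.} We show that, for a small absolute $\delta$, every window $V$ satisfies
\begin{equation}
\int_V\cE\,ds\le C_1r^2\Big(\int_V\cD\,ds+\nu K\Big), \label{coercive}
\end{equation}
with $C_1$ absolute. Fix a smooth $\chi:\mathbb R^2\to[0,1]$ equal to $1$ on $[-1,1]^2$ and to $0$ outside $[-3/2,3/2]^2$. For a grid point $z$, let $X_z=X_\psi$ with $\psi(y)=\chi((y-z)/r)$. Whenever $z$ is shielded, $X_z\le W(Y_{B_z})$.

We must also control $X_z$ at the other times. We always have $|\Delta_xX_z|\le4$, and $|\Delta_xX_z|\le C/r$ if $k_x=2$. So (\ref{transport}) gives
\[
\sum_xc_x(e^{\pm\Delta_xX_z}-1)\le C\sum_{x\in B_z}\big(r^{-2}1_{k_x\ge1}+1_{k_x\ge3}\big).
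\]
Using the two signs in (\ref{tilt}), we find for $s,s'\in V$ that
\begin{equation}
\EQ|X_z(s)-X_z(s')|\le2K+C\int_V\sum_{x\in B_z}(r^{-2}\pi_x+d_x). \label{osc}
\end{equation}
On $G$, for every $s'\in V$,
\[
p\tau X_z(s')\le\int_V\big[W(Y_{B_z}(\sigma(s)))+|X_z(s)-X_z(s')|\big]ds.
\]
Take expectations and average over $s'$. The complement of $G$ contributes at most $Cr^2t^{-5}\tau$, so
\begin{equation}
p\int_V\EQ X_z\le\int_V\EQ W(Y_{B_z})+C\tau\Big(K+\int_V\sum_{x\in B_z}(r^{-2}\pi_x+d_x)\Big). \label{onebox}
\end{equation}

Since $r\le L$, the weight $\phi$ varies by a bounded factor over $B_z$. Apply Lemma~\ref{static} to each $\mu_n$ with $n>|z|+4r$, and sum with weights $w_n$. We obtain
\[
\phi_z\,\EQ W(Y_{B_z})\le Cr^2\sum_{x\in B_z}(\bar I_x+\phi_xd_x).
\]
The squares $B_z$ have bounded overlap. Also $\sum_z\phi_z\EQ X_z\ge c\,\cE-1$, since $\phi_x\le Ce^{-\beta}$ for $|x|>N-5r$. Multiplying (\ref{onebox}) by $\phi_z$ and summing therefore gives
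\[
cp\int_V\cE\le Cr^2\int_V\cD+C\delta\int_V\cE+Cr^2\nu K .
\]
Fix $\delta$ so that $C\delta\le cp/2$. This proves (\ref{coercive}).

\emph{Step 4: iteration.} Fix $A$ with $A^2\ge8C_0C_1$. Put $F_j=F(t+j\tau)$ and $y_j=\int_{V_j}(\cD+r^{-2}\cE)\,ds$. Equations (\ref{free}) and (\ref{coercive}) give
\begin{equation}
F_{j+1}\le F_j-cy_j+C\nu K. \label{rec}
\end{equation}
Next use (\ref{free}) with $s_2$ the end of $V_j$, average over $s_1\in V_j$, and apply (\ref{Fbounds}). This gives $F_{j+1}\le C\beta y_j+5K$. Eliminating $y_j$,
\[
(1+c/\beta)F_{j+1}\le F_j+C\nu K,
\]
with $c$ independent of $A'$. Since $F_0\le e^\beta$, we can fix $A'$ so large that $F_j\le C\beta\nu K$ for $j=j_*-1$. Then (\ref{rec}) and $F\ge-2$ give $y_j=O(\beta^{11})$. Hence there is a deterministic time $s_*\in[t,2t]$ with
\begin{equation}
r^2\cD(s_*)+\cE(s_*)=O(\beta^{11}). \label{small}
\end{equation}

\emph{Step 5: a box without walls.} Let $h=\lfloor t^{1/4}\rfloor$. At time $s_*$, two properties hold with $\QQ$-probability tending to one. First, at most $h$ sites of $\Lambda_R$ have $k_x\ge1$, by (\ref{small}) and Markov's inequality. Second, no square $z+\Lambda_{4h}$ with $z\in h\ZZ^2\cap\Lambda_{R/2+h}$ contains a whole cluster of either sign. Indeed, Lemma~\ref{static} and its spin-reversed form bound the expected number of such clusters by $Ch^2\cD(s_*)=o(1)$.

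These properties exclude a wall $xy$ inside $\Lambda_{R/2}$. By the first, one of the $h+1$ rings $\{x':|x'-x|=i\}$, $2\le i\le h+2$, has constant spin. One of $x,y$ has the opposite spin, so its cluster lies inside the ring, contrary to the second. Returning to $\PP$, which is symmetric under spin reversal, we conclude that
\begin{equation}
\PP\big(\sigma(s_*)\equiv1\text{ on }\Lambda_{R/2}\big)\ge\tfrac14e^{-K}. \label{box}
\end{equation}

\emph{Step 6: the box protects the origin.} By monotonicity we may restart at time $s_*$ from $+1$ on $\Lambda_{R/2}$ and $-1$ elsewhere. Take $\psi(y)=\exp(-\sqrt{1+y\cdot y/L^2})$, for which $\psi_j\le CL^{-j}\psi$. Initially $X_\psi\le CRe^{-\beta/2}$. A site with $k_x\ge3$ has $\Delta_xX_\psi\le-\psi(x)$, which absorbs the last term of (\ref{transport}). Hence $\sum_xc_x\Delta_xX_\psi\le CL^{-2}X_\psi$.

As $t/L^2$ is bounded, Gronwall's inequality gives $\mathbb EX_\psi\le CRt^{-5}$ for a further time $3t$. Since $c_o\le CX_\psi$, the origin flips during that time with probability $O(Rt^{-4})=o(1)$. Together with (\ref{box}) and the Markov property, this proves (\ref{dyadic}). \eop

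We next show that $P(t)$ tends to zero wherever Ref.~\cite{SD} found a power law. The delicate point is $\alpha=1$. There, unlike in the Ising model, absorbing states can have bounded domains. An example is a checkerboard of plus and minus squares, of side at least two, separated by single lines of zeros.

\begin{theorem}\label{noblock}
If $\alpha\le0$ or $\alpha=1$, then almost surely every spin changes infinitely often. In particular $P(\infty)=0$.
\end{theorem}

\emph{Proof.} Say that a site \emph{fixates} if its spin is eventually constant, and suppose that this has positive probability. By symmetry, for some $t_0$ the increasing event $\{\sigma_x(s)\ge0\text{ for all }s\ge t_0\}$ has positive probability. By association, with positive probability it holds at the eight neighbors of a $2\times2$ block that is all plus at time $t_0$. This block stays plus, since its sites always have $S_x\ge2$. Thus fixation at $+1$ has positive probability, and so has fixation at $-1$.

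A \emph{ray} is a set $\{x+iu:i=0,1,\dots\}$ with $u\in\{-1,0,1\}^2\setminus\{0\}$. The process is built from independent identically distributed data at the sites, so it is ergodic under every nonzero translation. Almost surely, then, every ray contains sites fixating at $+1$ and sites fixating at $-1$.

Let $\Omega$ be the compact set of limit points of $\sigma(s)$ as $s\to\infty$, in the product topology. If a finite pattern recurs at arbitrarily late times, then almost surely so does the result of any allowed update in its interior, since each occurrence gives that update a fixed positive chance. So $\Omega$ is closed under allowed updates. Choose $a\in\Omega$ minimizing $\sum_x2^{-|x|}\sigma_x$, and $b$ maximizing this sum over $\{\sigma\in\Omega:\sigma\ge a\}$. Then $a\le b$, no update can lower $a$, and none can raise $b$. For $\alpha\le0$ this implies
\begin{equation}
a_x\ge0\Rightarrow S_x(a)\ge1,\qquad b_x\le0\Rightarrow S_x(b)\le-1, \label{st0}
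\end{equation}
and for $\alpha=1$ it implies
\begin{equation}
a_x\ge0\Rightarrow S_x(a)\ge2a_x,\qquad b_x\le0\Rightarrow S_x(b)\le2b_x. \label{st1}
\end{equation}
Every ray contains sites with $a=b=1$ and sites with $a=b=-1$. We show that no such pair $a,b$ exists.

\emph{Step 1: the set $Z=\{x:a_x=b_x=0\}$ is empty.} For $\alpha\le0$ this follows from (\ref{st0}) and $a\le b$. Let $\alpha=1$, and say that a site has \emph{value} $v$ if $a=b=v$ there. Equation (\ref{st1}) has two consequences.

(i) The neighbors of a site $z\in Z$ all have values, and these sum to zero. Indeed $0\le S_z(a)\le S_z(b)\le0$.

(ii) If a site of value $\epsilon=\pm1$ has a neighbor in $Z$, then neither $a$ nor $b$ equals $-\epsilon$ at any of its neighbors. If it has two neighbors in $Z$, the other two have value $\epsilon$.

Suppose first that some site of $Z$ has perpendicular neighbors with opposite nonzero values. Choose coordinates so that these sites are $(0,0)$, $(1,0)$ and $(0,1)$. We prove by induction that for each $i\ge0$ we have $(i,i)\in Z$ and one of the following:

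(A) $(i+1,i)$ and $(i,i+1)$ have opposite nonzero values;

(B) these two sites are in $Z$, and $(i+1,i-1)$ and $(i-1,i+1)$ have opposite nonzero values.

In case (A), property (ii) puts $(i+1,i+1)$ in $Z$, and then gives opposite nonzero values to $(i+2,i)$ and $(i,i+2)$. In case (B), let $\epsilon$ be the value of $(i+1,i-1)$. By (i), the values of $(i+1,i+1)$ and $(i+2,i)$ sum to $-\epsilon$, while those of $(i+1,i+1)$ and $(i,i+2)$ sum to $\epsilon$. The same two conclusions follow. In both cases, (i) at $(i+1,i+1)$ now gives (A) or (B) for $i+1$. So $Z$ contains a ray, which is impossible.

If there is no such site, then by (i) each pair of opposite neighbors of a site in $Z$ has values $\{0,0\}$ or $\{1,-1\}$, and at least one pair has $\{0,0\}$. A nonempty $Z$ would then contain a horizontal or vertical line. Hence $Z$ is empty.

\emph{Step 2: every cluster $\Gamma$ of $\{a=-1\}$ is finite.} In each unit lattice square, consider the groups of vertices in $\Gamma$ that are connected along its sides. For each group take the convex hull of its vertices and the midpoints of the sides touching them. The union $\hat\Gamma$ of all these pieces is closed and connected, and $\hat\Gamma\cap\ZZ^2=\Gamma$. Its sides are parallel to the axes or the diagonals. Its boundary can turn only at the midpoint of a bond $xy$ with $x\in\Gamma$ and $y\notin\Gamma$.

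Let $xx'y'y$ and $xx''y''y$ be the two unit squares at such a bond. The first contributes an interior angle of $45^\circ$ if $x'\notin\Gamma$, of $90^\circ$ if $x'\in\Gamma$ and $y'\notin\Gamma$, and of $135^\circ$ if $x',y'\in\Gamma$. In the last case $a_y\ge0$ and $S_y(a)\le0$, which (\ref{st0}) forbids. Under (\ref{st1}) it forces $a_y=0$ and $a_{y''}=1$. Then $S_{y''}(a)\ge2$ gives $a_{x''}\ge0$, so the second square contributes $45^\circ$.

All interior angles are thus at most $180^\circ$. By the Tietze--Nakajima theorem \cite{TN}, a closed, connected, locally convex subset of the plane is convex. So $\hat\Gamma$ is an intersection of at most eight half-planes bounded by axial or diagonal lines. If it were unbounded, $\Gamma$ would contain a ray. Hence $\Gamma$ is finite.

\emph{Step 3: the contradiction.} Take $\Gamma$ containing a site with $b=-1$, and let $\Gamma'=\{x\in\Gamma:b_x\le0\}$. Since $Z$ is empty, $b=1$ at every outside neighbor of $\Gamma'$. The leftmost site $x$ in the top row of $\Gamma'$ therefore has $S_x(b)\ge0$. This contradicts (\ref{st0}). Under (\ref{st1}) it forces $b_x=0$, and $b_y=-1$ at the right neighbor $y$ of $x$. But then $y$ is in the top row of $\Gamma'$, with a plus above it and a zero to its left. Thus $S_y(b)\ge-1$, contradicting (\ref{st1}). \eop

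We turn to the remaining positive values of $\alpha$.

\begin{theorem}\label{block}
If $\alpha>0$ and $\alpha\notin\{1,2\}$, then $P(\infty)>0$. For $\alpha>2$ we have $P(\infty)\le1/3$, with equality if and only if $\alpha>4$. For $2<\alpha<3$ we have $P(\infty)\le79/243<0.326$.
\end{theorem}

\emph{Proof.} First let $\alpha>0$ have distance $\kappa>0$ from the integers. The minimizer is then always unique, and each change of a spin lowers $H/J$ by at least $\kappa$. Let $\sigma^{[v]}$ be the process with the origin held at $v$ forever. For $\lambda<1$ close to one, each change at a site $x$ lowers the bounded function
\[
-\sum_{\langle yz\rangle}\lambda^{(|y|+|z|)/2}\sigma_y\sigma_z+\alpha\sum_y\lambda^{|y|}\sigma_y^2
\]
by at least $\kappa\lambda^{|x|}/2$. So every site fixates in $\sigma^{[0]}$, and $S_o(\sigma^{[0]})$ has a final value $S$.

If $|S|<\alpha$, the minimizer at the origin in $\sigma^{[0]}$ is eventually $0$. If $S>\alpha$, the minimizer at the origin in $\sigma^{[1]}\ge\sigma^{[0]}$ is eventually $1$. The case $S<-\alpha$ is symmetric. Thus for some $v$ and $t_0$ there is positive probability that $v$ is the unique minimizer at the origin in $\sigma^{[v]}$ at all times after $t_0$. This event is independent of the initial spin and the clock at $o$. If in addition $\sigma_o(0)=v$ and that clock is silent until $t_0$, then $\sigma=\sigma^{[v]}$ at all times. Hence $P(\infty)>0$.

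Now let $\alpha>2$, integer or not. A $2\times2$ block of zeros never changes, so $P(\infty)>0$. A site with two neighbors fixating at zero also fixates at zero. Tile $\ZZ^2$ by $2\times2$ blocks. A block fixates at zero if it starts at zero, or if one horizontal and one vertical neighboring block do so. This is modified bootstrap percolation, which fills $\ZZ^2$ from any positive density of independent seeds \cite{Schonmann}. So only zeros can persist forever, and $P(\infty)\le1/3$.

For $\alpha>4$ a zero never changes. For $\alpha\le4$ it can change if it is updated before its neighbors and they are all plus. For $2<\alpha<3$ it certainly changes if initially $|S_o|\ge3$, which has probability $10/81$, and its clock is the first of the five to ring. This gives $P(\infty)\le\frac13(1-\frac2{81})=79/243$. \eop

With the random updating used here, the plateau $1/3$ reported in Ref.~\cite{SD} for all $\alpha>2$ is therefore exact only for $\alpha>4$.

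At $\alpha=2$, the process started from $\max(\sigma(0),0)$ stays in $\{0,1\}$. It is the Ising dynamics with $0$ in place of $-1$, and its zeros have initial density $2/3$. It bounds $\sigma^{[0]}$ from above, and the process started from $\min(\sigma(0),0)$ bounds it from below. It is conjectured that the Ising model on $\ZZ^2$ fixates at the majority sign for every initial density above $1/2$; this is proved for densities near one \cite{FSS}. If it holds at density $2/3$, then $S_o(\sigma^{[0]})$ is eventually zero, and the argument above gives $P(\infty)>0$.

In summary, the division into blocked and unblocked regimes is now proved for every $\alpha\ne2$, including the isolated unblocked point $\alpha=1$. For $\alpha<0$ and for the Ising model, persistence decays more slowly than $\exp(-t^\gamma)$ for every $\gamma>0$. We have not proved the power law (\ref{power}) itself. A lower bound of that form would require a constant in place of $(\ln t)^6$ in (\ref{dyadic}). Upper bounds with a rate, rates at $\alpha=0$ and $\alpha=1$, and an unconditional result at $\alpha=2$ are also left open.

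\section*{Acknowledgements}

Several ideas are adapted from earlier work. The local free energy follows Holley and Stroock \cite{HS}, and the control of currents by entropy production follows Guo, Papanicolaou and Varadhan \cite{GPV}. Lemma~\ref{corner} is modeled on Brakke's inequality for curvature flow \cite{Brakke}. Crossing probabilities for Glauber dynamics at a fixed time were studied in Ref.~\cite{AABT}. Recurrent patterns are used as in Refs.~\cite{NNS,CDN}, and the exponentially weighted energy comes from work on majority dynamics \cite{TT}.

\end{document}
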